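\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Jc}{\mathcal J}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\hg}{\mathfrak h}
\newcommand{\dg}{\mathfrak d}
\newcommand{\bg}{\mathfrak b}
\newcommand{\ee}{\mathrm e}
\newcommand{\ie}{\mathrm i}
\newcommand{\de}{\mathrm d}
\DeclareMathOperator{\GL}{GL}
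\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Linear dynamical systems of almost connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the points with locally closed orbit in any finite-dimensional representation of a Lie group with finitely many connected components. On each piece of a finite stratification, they are the points where an explicit rational map takes rational values, and every rational map occurs. Hence these points either contain a nonempty Zariski open set or lie in countably many proper algebraic subsets. As applications, we show that the $C^*$-algebra of a simply connected solvable Lie group either is antiliminary or has an essential type~I ideal, and that a conjecture of Laugesen, Weaver, Weiss and Wilson on continuous wavelets is true for matrix groups with finitely many components and false in general.
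\end{abstract}

\maketitle

\section{Introduction}

The main result of this paper concerns an arbitrary finite-dimensional real representation $\pi\colon G\to\GL(\Vc)$ of a Lie group with finitely many connected components, and the set $\Gamma$ of its \emph{regular points}, that is, the points whose orbit is locally closed. We prove that either $\Gamma$ contains a nonempty Zariski open set, or $\Gamma$ is covered by countably many proper algebraic subsets of $\Vc$. In the second case the orbit space is not countably separated, whichever null set one removes. (See Theorem~\ref{main}.) This follows from a description of all of $\Gamma$: on each piece of a finite stratification it is the preimage of $\QQ^N$ under an explicit rational map. The description is optimal, since every rational map occurs (Theorem~\ref{universal}).

For connected abelian groups, a dichotomy of this kind is due to Arnal, Currey and Oussa \cite{ACO16}. Belti\c t\u a and Belti\c t\u a \cite[Cor.~4.11]{BB21} proved for connected nilpotent groups that either $\Int\Gamma$ or $\Vc\setminus\Gamma$ is dense. For the coadjoint representation of a solvable group, Puk\'anszky \cite[Ch.~IV, Prop.~8.2]{Pu71} had shown that $\Gamma$ is null or conull. Theorem~\ref{main} implies these alternatives, with no assumption on the Lie algebra or the representation.

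The statement in \cite{BB21} has a further clause, which amounts to saying that $\Gamma$ is dense or nowhere dense. Its proof has a gap (Remark~\ref{gap}), and we do not prove that clause in full. We show that, already for abelian groups, it is equivalent to a Diophantine statement of the type conjectured by Mazur. It holds when a certain torus has dimension at most $3$, and it follows in general from a conjecture of Colliot-Th\'el\`ene (Corollary~\ref{clause}).

There are two applications. First, we determine the largest type~I ideal of $C^*(G)$ for every simply connected solvable Lie group $G$. It is either zero or essential, and linear algebra decides which case occurs (Theorem~\ref{solv}). This is a topological counterpart of Puk\'anszky's theorem that the regular representation is of type~I or of type~II. The closest earlier results we know concern semidirect products of two vector groups \cite[Cor.~4.13, Th.~5.5]{BB21} and rest on \cite{aHW02}. Second, Laugesen, Weaver, Weiss and Wilson \cite{LWWW02} conjectured that their sufficient condition for a matrix group to admit a continuous wavelet is necessary; see the account in \cite[\S2]{Fu10}. We prove this for groups with finitely many components and give a counterexample in $\GL(2,\RR)$ (Theorem~\ref{wavelet} and Example~\ref{fuchs}).

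Following Puk\'anszky's treatment of coadjoint orbits, we work in the algebraic hull of the group. Section~\ref{S2} reduces regularity to the rationality of a linear subspace. Section~\ref{S3} follows that subspace as the point varies, using jump indices and Moore--Penrose inverses in the spirit of \cite{BB21}. Section~\ref{S4} contains the main results, and Sections~\ref{S5} and~\ref{S6} the applications.

\subsection*{General notation and terminology}
Vector spaces are real and finite-dimensional. The identity component of a Lie group $L$ is $L_0$, and $L(v)$ and $\mathfrak l(v)$ are the isotropy group and algebra at $v$. A subspace of $\RR^r$ is \emph{rational} if it is spanned by vectors in $\QQ^r$. A map from a subset of $\Vc$ to $\RR^N$ is \emph{rational} if its components are quotients of real polynomials whose denominators do not vanish on that subset. For an invariant Borel set $E$, the space $E/G$ is \emph{countably separated} if some invariant Borel function $E\to[0,1]$ separates the orbits. Ideals of $C^*$-algebras are closed and two-sided. A $C^*$-algebra is \emph{antiliminary} if it has no nonzero type~I ideal.

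\section{Preliminaries}\label{S2}

We first show that subgroups of finite index do not affect regularity, and then obtain a criterion for the regularity of a single orbit.

\subsection{Subgroups of finite index}

\begin{lemma}\label{finite}
Let a group $L$ act by homeomorphisms on a locally compact Hausdorff space. Let $L'$ be a normal subgroup of finite index, and assume that the orbit $L'x$ is $\sigma$-compact. Then $Lx$ is locally closed if and only if $L'x$ is.
\end{lemma}

\begin{proof}
The set $Lx$ is a finite union of translates $Z_1,\dots,Z_n$ of $L'x$. If $Lx$ is locally closed, Baire's theorem shows that $L'x$ has an interior point in $Lx$. By homogeneity it is open in $Lx$, hence locally closed.

Conversely, let the $Z_i$ be locally closed, and put $F=\overline{Lx}=\bigcup_i\overline{Z_i}$. Some $\overline{Z_i}$ contains a nonempty open subset $O$ of $F$. As $Z_i$ is open and dense in $\overline{Z_i}$, the set $O\cap Z_i$ is nonempty and open in $F$. By homogeneity, $Lx$ is open in $F$.
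\end{proof}

\subsection{Algebraic hulls}

\begin{setting}\label{hull}
Let $\gg\subseteq\End(\mathcal E)$ be a linear Lie algebra with analytic subgroup $G_1\subseteq\GL(\mathcal E)$. Let $H$ be the identity component, in the Lie group topology, of the real Zariski closure of $G_1$. Let $\Vc$ be an algebraic representation of that Zariski closure. We use the following classical facts; see \cite[\S7]{Bo91} and \cite[\S\S2.1, 3.1]{Zi84}.
\begin{itemize}
\item One has $\dg:=[\gg,\gg]=[\hg,\hg]$, and the analytic subgroup $D_1$ with Lie algebra $\dg$ is closed in $H$.
\item For $v\in\Vc$, the group $H(v)$ has finitely many components, the orbit $Hv$ is locally closed, and $H/H(v)\to Hv$ is a homeomorphism.
\end{itemize}
The group $B:=H/D_1$ is connected and abelian, with Lie algebra $\bg:=\hg/\dg$. Put $\Lambda:=\Ker\exp_B$. Its rank $r$ is the dimension of the maximal torus of $B$. Fix $x_1,\dots,x_r\in\hg$ whose classes form a $\ZZ$-basis of $\Lambda$, and write $x_c:=\sum_j c_jx_j$ for $c\in\RR^r$. Define
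\begin{align*}
K(v)&:=\{c\in\RR^r\mid x_cv\in\gg v\}=\{c\in\RR^r\mid x_c\in\gg+\hg(v)\},\\
W(v)&:=(\gg+\hg(v))/\dg\subseteq\bg,\qquad S(v):=\exp_BW(v)\subseteq B.
\end{align*}
\end{setting}

\begin{proposition}\label{criterion}
For every $v\in\Vc$ the following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item The orbit $G_1v$ is locally closed.
\item The subgroup $S(v)$ is closed in $B$.
\item The subspace $K(v)$ is rational.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $D_1\subseteq G_1$, the sets $L:=G_1H(v)$ and $L':=G_1H(v)_0$ are normal subgroups of $H$. The group $L'$ is $\sigma$-compact, has finite index in $L$, and is the preimage of $S(v)$ in $H$. The map $H\to Hv$ is continuous, open and surjective, and the preimage of $G_1v$ is $L$. So (i) holds if and only if $L$ is locally closed in $H$. By Lemma~\ref{finite} this means that $L'$ is locally closed. Locally closed subgroups are closed, so (i) is equivalent to (ii).

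Next, (ii) means that $W(v)+\Lambda$ is closed in $\bg$, that is, the image of $\Lambda$ in $\bg/W(v)$ is closed. A finitely generated subgroup of a vector space is closed if and only if it is discrete, if and only if its rank equals the dimension of its span. Our subgroup is the image of $\ZZ^r$ under a linear map with kernel $K(v)$. Its rank is $r-\operatorname{rank}(K(v)\cap\ZZ^r)$, and its span has dimension $r-\dim K(v)$. These numbers agree exactly when (iii) holds.
\end{proof}

\section{Jump indices and dichotomies for rational maps}\label{S3}

This section turns condition (iii) of Proposition~\ref{criterion} into a condition on the values of a rational map, and studies conditions of that form.

\subsection{A stratification}

\begin{notation}\label{strata}
In Setting~\ref{hull}, let $z_1,\dots,z_q$ be a basis of $\gg$, and put $z_{q+j}:=x_j$ for $1\le j\le r$. Accordingly, we label the coordinates of $\RR^r$ by $q+1,\dots,q+r$. Define
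\[
e(v):=\{j\mid z_jv\notin\operatorname{span}\{z_iv\mid i<j\}\},\qquad
\Omega_e:=\{v\in\Vc\mid e(v)=e\}.
\]
Prescribing $e(v)$ amounts to prescribing the ranks of the systems $z_1v,\dots,z_jv$ for all $j$. Hence the nonempty sets $\Omega_e$ form a finite partition of $\Vc$ into Zariski locally closed sets, invariant under nonzero scalars. The one on which all these ranks are maximal is Zariski open, and we denote it by $\Omega$.

For $v\in\Omega_e$ and $j\notin e$ there are unique numbers $a_{ij}(v)$ with
\[
w_j(v):=z_j-\sum_{i\in e}a_{ij}(v)z_i\in\hg(v).
\]
If $C$ is the matrix with columns $z_iv$, $i\in e$, then these numbers are the entries of $(C^\top C)^{-1}C^\top z_jv$. So they are rational functions on $\Omega_e$, homogeneous of degree $0$.

Put $e':=\{i\in e\mid i>q\}$ and $e'':=\{q+1,\dots,q+r\}\setminus e$. For $j\in e''$, let $k_j(v)\in\RR^r$ be the vector of the last $r$ coefficients in the formula for $w_j(v)$. Thus $w_j(v)\in x_{k_j(v)}+\gg$. Finally, define
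\[
\Phi_e:=(a_{ij})_{i\in e',\,j\in e''}\colon\Omega_e\to\RR^{N_e},\qquad
N_e:=|e'|\,|e''|\le r^2/4,
\]
and write $\Phi$ for the map belonging to $\Omega$.
\end{notation}

\begin{lemma}\label{basis}
For $v\in\Omega_e$, the vectors $k_j(v)$, $j\in e''$, form a basis of $K(v)$. The subspace $K(v)$ is rational if and only if $\Phi_e(v)\in\QQ^{N_e}$.
\end{lemma}

\begin{proof}
The vectors $z_iv$, $i\in e'$, are linearly independent modulo $\gg v$. Hence the coordinate projection $K(v)\to\RR^{e''}$ is injective. It maps the vectors $k_j(v)\in K(v)$ onto the standard basis, which proves the first assertion. If $K(v)$ is rational, this isomorphism is defined over $\QQ$, so $k_j(v)\in\QQ^r$. The converse is clear.
\end{proof}

\subsection{Preimages of rational points}

\begin{lemma}\label{dich}
For each $e$ let $F_e$ be a rational map from $\Omega_e$ to some $\RR^{n_e}$, and put $A:=\bigcup_eF_e^{-1}(\QQ^{n_e})$. Then $\Int A$ is semialgebraic, and exactly one of the following holds:
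\begin{enumerate}[{\rm(i)}]
\item The map belonging to $\Omega$ is constant with a rational value, so $\Omega\subseteq A$.
\item The set $A$ lies in a countable union of proper algebraic subsets of $\Vc$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, the fibre in $\Omega$ over each rational point lies in a proper algebraic subset. So does $\Vc\setminus\Omega$, and (ii) follows. The two cases exclude each other, since proper algebraic subsets are null.

Partition each $\Omega_e$ into finitely many connected semialgebraic analytic submanifolds $M$ \cite[Prop.~2.9.10]{BCR98}. As $F_e|_M$ is analytic, either $M\subseteq A$, or its fibres over all rational points are nowhere dense in $M$. In the latter case $M\setminus A$ is dense in $M$. Thus $\Vc\setminus\Int A=\overline{\Vc\setminus A}$ is the union of the closures of some of the sets $M$, and it is semialgebraic.
\end{proof}

Colliot-Th\'el\`ene's conjecture \cite[Conj.~14.1.2]{CTS21}, which is open, predicts the following: if $Y$ is a smooth projective geometrically rationally connected variety over $\QQ$, then $Y(\QQ)$ is dense in the Brauer--Manin set of $Y$. Brauer classes are constant on the components of $Y(\RR)$. So the conjecture implies that $Y(\QQ)$ is dense in every component of $Y(\RR)$ which it meets.

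\begin{lemma}\label{dense}
Let $f$ be a rational map from a nonempty Zariski open subset of $\RR^n$ to $\RR^N$. If $N\le2$, or if Colliot-Th\'el\`ene's conjecture holds, then $f^{-1}(\QQ^N)$ is dense or nowhere dense in $\RR^n$.
\end{lemma}

\begin{proof}
Assume that $A:=f^{-1}(\QQ^N)$ is somewhere dense, hence Zariski dense. Let $X\subseteq\CC^N$ be the Zariski closure of the image of $f$. Its rational points are Zariski dense, so $X$ is defined over $\QQ$, and it is geometrically unirational.

Let $Y$ be a smooth projective model of $X$ over $\QQ$. The map $f$ lifts to a map $\tilde f$ into $Y$, defined outside an algebraic set of codimension at least $2$. The real points of its domain form a connected set, so they are mapped into a single component $Y^0$ of $Y(\RR)$. There is a nonempty Zariski open set $O\subseteq\RR^n$ on which $\tilde f$ is a submersion and on which $A$ coincides with $\tilde f^{-1}(Y(\QQ))$. Since $A$ meets $O$, the component $Y^0$ has a rational point. Since submersions are open, it suffices to show that $Y(\QQ)$ is dense in $Y^0$.

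This follows from the conjecture. If $N\le2$, we may take $Y=\mathbb P^k_\QQ$ with $k\le2$. Indeed, $X$ is a point, or $\CC^2$, or a curve. In the last case $Y$ has genus $0$ by L\"uroth's theorem, and it has a rational point.
\end{proof}

\section{Main results on regular orbits}\label{S4}

We now prove the dichotomy and show that the description behind it cannot be refined. In this section $G$ is a Lie group with finitely many connected components, $\pi\colon G\to\GL(\Vc)$ is a continuous representation, and $\Gamma$ is its set of regular points. We apply Setting~\ref{hull} and Notation~\ref{strata} with $\mathcal E=\Vc$ and with $\de\pi(\gg)$ in place of $\gg$, so that $G_1=\pi(G_0)$.

\begin{theorem}\label{main}
One has
\begin{equation}\label{formula}
\Gamma\cap\Omega_e=\Phi_e^{-1}(\QQ^{N_e})\quad\text{for every }e.
\end{equation}
The set $\Int\Gamma$ is semialgebraic, and exactly one of the following cases occurs:
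\begin{enumerate}[{\rm(i)}]
\item The map $\Phi$ is constant with a rational value, and $\Gamma$ contains the nonempty Zariski open set $\Omega$.
\item The set $\Gamma$ lies in a countable union of proper algebraic subsets of $\Vc$. In particular it is meagre and null.
\end{enumerate}
Case {\rm(i)} occurs if and only if $E/G$ is countably separated for some conull invariant Borel set $E\subseteq\Vc$.
\end{theorem}

\begin{proof}
Step 1. By Lemma~\ref{finite}, the groups $G$ and $G_0$ have the same regular points. So \eqref{formula} follows from Proposition~\ref{criterion} and Lemma~\ref{basis}. Lemma~\ref{dich} then gives everything except the last assertion.

Step 2. In case (i) take $E=\Gamma$, which is Borel by \eqref{formula}. Distinct locally closed orbits have distinct closures. So they are separated by the invariant open sets $\pi(G)O_n$, where $(O_n)$ is a countable base of $\Vc$.

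Step 3. Conversely, let $f\colon E\to[0,1]$ be an invariant Borel function separating the orbits, and extend it by the value $2$ outside $E$. By Fubini's theorem, almost every $v$ has the property that $hv\in E$ for almost all $h\in H$. We show that each such $v$ is regular, which rules out case (ii).

Let $S'$ be the image of $G_1H(v)$ in $B$. It is a finite union of cosets of $S:=S(v)$, and the $G_1$-orbits in $Hv$ correspond bijectively to the cosets of $S'$ in $B$. The function $h\mapsto f(hv)$ descends to a bounded $S$-invariant Borel function $u$ on $B$.

Translation is continuous on $L^1_{\rm loc}(B)$. Hence, for each $k\in\overline S$, we have $u(kb)=u(b)$ for almost all $b$. By Fubini's theorem there is $b=hD_1$ with $hv\in E$ such that $u(kb)=u(b)$ for almost all $k\in\overline S$. For these $k$, the $G_1$-orbit corresponding to $kbS'$ lies in $\pi(G)hv$, which is a finite union of $G_1$-orbits.

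Thus finitely many cosets of $S$ cover almost all of $\overline S$. The $\sigma$-compact subgroup $S$ therefore has positive Haar measure in $\overline S$. By Steinhaus' theorem it is open in $\overline S$, hence closed. Proposition~\ref{criterion} gives $v\in\Gamma$.
\end{proof}

\begin{remark}
The hypothesis on the components cannot be dropped. A lattice in $\mathrm{SO}(2,1)_0$ has discrete orbits inside the light cone of $\RR^3$. By Moore's ergodicity theorem \cite[Th.~2.2.6]{Zi84}, almost every orbit outside the cone is dense in a hyperboloid, and so is not locally closed.
\end{remark}

The converse to \eqref{formula} uses the familiar device of linearizing polynomials by introducing one variable for each monomial.

\begin{theorem}\label{universal}
Let $P_0\ne0,P_1,\dots,P_N$ be real polynomials on $\RR^n$, and put $f:=(P_1/P_0,\dots,P_N/P_0)$. There exist a representation of a vector group on a space $\Vc$, a nonempty Zariski open set $\Omega'\subseteq\Vc$, and a rational open surjection $p\colon\Omega'\to\{P_0\ne0\}$ such that
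\[
\Gamma\cap\Omega'=(f\circ p)^{-1}(\QQ^N).
\]
\end{theorem}

\begin{proof}
Let $M$ be the set of multi-indices of degree at most $\max_j\deg P_j$, and let $M':=M\setminus\{0\}$. Write $P_j(t)=\sum_{\alpha\in M}p_{j\alpha}t^\alpha$. For $\alpha\in M'$ choose $i(\alpha)$ and $\alpha'\in M$ with $t^\alpha=t_{i(\alpha)}t^{\alpha'}$. For $a=(a_0,\dots,a_n)\in\RR^{n+1}$ and $x\in G:=\RR^M$ put
\[
L_ax:=(a_0x_\alpha-a_{i(\alpha)}x_{\alpha'})_{\alpha\in M'},\qquad
\beta_j(x):=\sum_{\alpha\in M}p_{j\alpha}x_\alpha .
\]
Since $L_ax$ is bilinear in $(a,x)$, the formula
\[
\pi(x)(a,b,\zeta):=\bigl(a,\ b+L_ax,\ (\ee^{\ie\beta_j(x)}\zeta_j)_{0\le j\le N}\bigr)
\]
defines a representation on $\Vc:=\RR^{n+1}\times\RR^{M'}\times\CC^{N+1}$. Put $p(a,b,\zeta):=t:=(a_1/a_0,\dots,a_n/a_0)$. Define $\Omega'$ by the conditions $a_0\ne0$, $P_0(t)\ne0$, and $\zeta_j\ne0$ for all $j$.

Fix $(a,b,\zeta)\in\Omega'$. Induction on the degree shows that $L_a$ is surjective, with kernel spanned by $\tau:=(t^\alpha)_{\alpha\in M}$. Note that $\beta_j(\tau)=P_j(t)$. The orbit lies in the closed set $\{a\}\times\RR^{M'}\times\TT^{N+1}\zeta$. Identifying this set with $\RR^{M'}\times\TT^{N+1}$, the orbit becomes the subgroup $\{(L_ax,\ee^{\ie\beta(x)})\mid x\in G\}$.

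Let $\sigma$ be a linear right inverse of $L_a$. The automorphism $(y,u)\mapsto(y,u\ee^{-\ie\beta(\sigma y)})$ carries that subgroup onto
\[
\RR^{M'}\times\{(\ee^{\ie sP_0(t)},\dots,\ee^{\ie sP_N(t)})\mid s\in\RR\}.
\]
By Kronecker's theorem, this is locally closed if and only if $f(t)\in\QQ^N$.
\end{proof}

\begin{remark}\label{gap}
According to \cite[Cor.~4.11]{BB21}, if $G$ is nilpotent and $\Vc\setminus\Gamma$ is dense, then $\Int(\Vc\setminus\Gamma)$ is empty or dense. The proof goes through \cite[Lemma~3.5]{BB21}, where $\RR^N\setminus\QQ^N$ is taken to be totally disconnected. For $N\ge2$ that set is connected, and the lemma itself fails for $y_1=(1,0)$, $y_2=(0,1)$, $z_1(x)=(x,\sqrt2)$. The basic alternative in \cite{BB21} is not affected. The next result identifies what the finer clause requires.
\end{remark}

\begin{corollary}\label{clause}
The following assertions are equivalent:
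\begin{enumerate}[{\rm(i)}]
\item For every representation of a vector group, $\Gamma$ is dense or nowhere dense.
\item The same holds for every Lie group with finitely many components.
\item For every real rational map $f$ from a nonempty Zariski open subset of $\RR^n$ to $\RR^N$, the set $f^{-1}(\QQ^N)$ is dense or nowhere dense.
\end{enumerate}
They follow from Colliot-Th\'el\`ene's conjecture. Unconditionally, $\Gamma$ is dense or nowhere dense for every representation with $r\le3$.
\end{corollary}

\begin{proof}
Preimages under continuous open surjections preserve and reflect both density and nowhere density. So (i)$\Rightarrow$(iii) follows from Theorem~\ref{universal}. Moreover (iii)$\Rightarrow$(ii) follows from \eqref{formula}, and (ii)$\Rightarrow$(i) is trivial. The remaining assertions follow from Lemma~\ref{dense}, since $r\le3$ gives $N_e\le2$.
\end{proof}

\begin{remark}
Let $Y$ be a smooth projective variety over $\QQ$ which is rational over $\RR$. Applying (iii) to a birational parametrization of an affine open subset would show that $Y(\QQ)$ is dense or nowhere dense in $Y(\RR)$. This is a case of Mazur's conjecture \cite{Ma92} in the corrected form of \cite{CTSS97}, and we know no proof of it. Mazur's finiteness conjecture for general varieties has recently been refuted \cite{BhBu26}, but as far as we know this does not decide (iii).
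\end{remark}

\section{Application to solvable Lie groups}\label{S5}

In this section we describe the largest type~I ideal of $C^*(G)$, where $G$ is a connected, simply connected solvable Lie group. We denote by $\lambda_G$ its regular representation. The group $D:=[G,G]$ is nilpotent, and its Kirillov map $\kappa\colon\dg^*\to\widehat D$ is equivariant, continuous and open \cite{Br73}.

Call a primitive ideal \emph{type~I} if it is the kernel of an irreducible representation whose image contains the compact operators. An ideal of $C^*(G)$ is type~I as a $C^*$-algebra if and only if every primitive ideal not containing it is type~I in this sense \cite[\S9.1]{Di77}.

For $\xi\in\gg^*$, let $\chi_\xi$ be the character of $G(\xi)_0$ with differential $\ie\xi|_{\gg(\xi)}$. We need the following results of Puk\'anszky \cite{Pu71,Pu73,Pu74}. The first three are collected, with page references, in \cite[\S2]{BB24}.
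\begin{enumerate}[(P1)]
\item The group $G(\xi)/G(\xi)_0$ is finitely generated and abelian. One defines
\[
\overline G(\xi):=\{a\in G(\xi)\mid\chi_\xi(aba^{-1}b^{-1})=1\text{ for all }b\in G(\xi)\}.
\]
\item The character $\chi_\xi$ extends to $\overline G(\xi)$. Each extension $\chi$ gives a factor representation $T(\xi,\chi)$ of $G$, induced from a representation of $D\overline G(\xi)$ whose restriction to $D$ is $\kappa(\xi|_\dg)$. The kernels $J(\xi,\chi)$ of these representations are exactly the primitive ideals of $C^*(G)$.
\item The ideal $J(\xi,\chi)$ is type~I if and only if $G\xi$ is locally closed and the index $[G(\xi):\overline G(\xi)]$ is finite.
\item If the functionals satisfying the conditions in (P3) form a null set, then $\lambda_G(G)''$ is of type~II \cite[Ch.~IV, \S\S8--9]{Pu71}.
\end{enumerate}
In the references, the first condition in (P3) is that the generalized orbit be a single $G$-orbit. This is equivalent: generalized orbits are orbit closures in a torus bundle over the quasi-orbit of $\xi$, and $G(\xi)$ acts trivially on the fibre over $\xi$. We use (P4) only for the assertion about type~II below.

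\begin{notation}
Realize $\gg$ as a linear Lie algebra by Ado's theorem. Since $[\hg,\gg]\subseteq\dg$, we may apply Setting~\ref{hull} with $\Vc=\gg^*$. The $G_1$-orbits are then the coadjoint orbits, and $\hg(\xi)=\{w\in\hg\mid\xi([w,\gg])=0\}$. For $c,c'\in K(\xi)$ choose $w,w'\in\hg(\xi)$ with $w\in x_c+\gg$ and $w'\in x_{c'}+\gg$, and put
\[
\omega_\xi(c,c'):=\xi([w,w']).
\]
This alternating form is well defined, because $\xi([\gg,\hg(\xi)])=0$. Let $\Sigma$ be the set of all $\xi\in\gg^*$ such that $K(\xi)$ is rational and $\omega_\xi$ takes values in $2\pi\QQ$ on $K(\xi)\cap\ZZ^r$.
\end{notation}

\begin{theorem}\label{solv}
Let $\Ic$ be the largest type~I ideal of $C^*(G)$. Then $\Int\Sigma$ is semialgebraic, and
\begin{equation}\label{ideal}
\Ic\not\subseteq J(\xi,\chi)\iff\xi\in\Int\Sigma .
\end{equation}
Exactly one of the following cases occurs:
\begin{enumerate}[{\rm(i)}]
\item For $\xi\in\Omega$, the space $K(\xi)$ is a fixed rational subspace and $\omega_\xi=0$. The ideal $\Ic$ is essential, and $\lambda_G(G)''=\lambda_G(\Ic)''$ is of type~I.
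\item The set $\Sigma$ lies in a countable union of proper algebraic subsets of $\gg^*$. The algebra $C^*(G)$ is antiliminary, and $\lambda_G(G)''$ is of type~II.
\end{enumerate}
\end{theorem}

We begin by computing the index condition in (P3). The result is an algebraic form of the rationality condition on orbits which goes back to \cite{AK71,Pu71}.

\begin{lemma}\label{index}
The ideal $J(\xi,\chi)$ is type~I if and only if $\xi\in\Sigma$.
\end{lemma}

\begin{proof}
By (P3) and Proposition~\ref{criterion}, it suffices to show that $[G(\xi):\overline G(\xi)]$ is finite if and only if $\omega_\xi$ takes values in $2\pi\QQ$ on $K(\xi)\cap\ZZ^r$.

Let $\widetilde H$ be the universal cover of $H$, and let $Z$ be the central kernel of $\widetilde H\to H$. Let $\alpha\colon\widetilde H\to\bg$ integrate the projection $\hg\to\bg$. The preimage under $\alpha$ of any subspace is connected and simply connected, because the corresponding quotient of $\widetilde H$ is a vector space. So we may identify $G$ with $\alpha^{-1}(\gg/\dg)$. The map $\exp_B\circ\alpha$ is the composite $\widetilde H\to H\to B$, whose kernel is $Z\Ker\alpha$. Hence $\alpha(Z)=\Lambda$.

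Put $L:=\widetilde H(\xi)$. Since $H(\xi)$ has finitely many components, $L_0Z$ has finite index in $L$. Thus $F:=G\cap L_0Z$ has finite index in $G(\xi)$. The group $M:=G\cap L_0$ is the kernel of the homomorphism $L_0\to\hg/\gg$, whose image is a vector space. Therefore $M$ is connected, $M=G(\xi)_0$, and every element of $L_0$ has the form $(\exp w)m$ with $w\in\hg(\xi)$ and $m\in M$.

The character $\chi_\xi$ is invariant under conjugation by $L$. It follows that
\[
\theta(a,a'):=\chi_\xi(aa'a^{-1}a'^{-1})
\]
defines a bicharacter on each of the abelian groups $G(\xi)/M$ and $L_0/M$. As $L_0/M$ is a vector group, $\theta(\exp w,\exp w')=\ee^{\ie\beta(w,w')}$ for some bilinear form $\beta$ on $\hg(\xi)$. The commutator of $\exp tw$ and $\exp tw'$ is $\exp(t^2[w,w']+O(t^3))$, so $\beta(w,w')=\xi([w,w'])$.

Consider $a=(\exp w)mz\in L_0Z$, and define $c\in\ZZ^r$ by $\alpha(z)=-x_c+\dg$. Then $a\in G$ if and only if $w\in x_c+\gg$. In this case $c\in K(\xi)\cap\ZZ^r$, and every such $c$ arises from an element of $F$. Since $Z$ is central, the values of $\theta$ on $F\times F$ are exactly the numbers
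\[
\ee^{\ie\omega_\xi(c,c')},\qquad c,c'\in K(\xi)\cap\ZZ^r .
\]

Finally, $\overline G(\xi)/M$ is the radical of $\theta$ on the finitely generated abelian group $G(\xi)/M$. The radical has finite index if and only if all values of $\theta$ are roots of unity. This can be tested on the subgroup $F$ of finite index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{solv}]
The objects $\hg(\xi)$, $K(\xi)$ and $\omega_\xi$ depend only on $\xi|_\dg$, and $\Sigma$ is $G$-invariant. So $\Int\Sigma$ is the preimage of an open $G$-invariant set $U\subseteq\dg^*$. We use two facts of Fell \cite{Fe62}. Induction preserves weak containment, and $T(\xi,\chi)|_D$ is weakly equivalent to the $G$-orbit of $\kappa(\xi|_\dg)$, by the form of $T(\xi,\chi)$ in (P2).

Step 1. Let $\Ic_U$ be the ideal of $C^*(D)$ with spectrum $\kappa(U)$. It is $G$-invariant, so the closed linear span $\Jc$ of $\Ic_U\cdot C^*(G)$ is an ideal of $C^*(G)$. A representation $T$ vanishes on $\Jc$ if and only if $T|_D$ vanishes on $\Ic_U$. Hence $\Jc\not\subseteq J(\xi,\chi)$ if and only if $\xi|_\dg\in U$. Lemma~\ref{index} gives $\Jc\subseteq\Ic$.

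Step 2. For the reverse inclusion we use the dual action, as in \cite[\S3]{BB21b}. The ideal $\Ic$ is invariant under all automorphisms, in particular under multiplication by the characters $\varphi$ of $G/D$. For any representation $T$,
\[
\Ind_D^G(T|_D)\simeq T\otimes\lambda_{G/D}\simeq\int^\oplus\varphi T\,\de\varphi .
\]
Therefore $\Ind_D^G(T|_D)$ vanishes on $\Ic$ if and only if $T$ does. For $T=T(\xi,\chi)$, this induced representation is weakly equivalent to $\Ind_D^G\kappa(\xi|_\dg)$. Thus $\Ic\not\subseteq J(\xi,\chi)$ if and only if $\xi|_\dg$ belongs to
\[
U':=\{\eta\in\dg^*\mid\Ind_D^G\kappa(\eta)\text{ does not vanish on }\Ic\}.
\]
This set is open, because $\kappa$ is continuous and induction preserves weak containment. By Lemma~\ref{index}, its preimage in $\gg^*$ lies in $\Sigma$. Hence $U'\subseteq U$, so $\Ic=\Jc$, and \eqref{ideal} follows.

Step 3. By Lemma~\ref{basis}, the set $\Sigma\cap\Omega_e$ is the preimage of the rational points under the rational map
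\[
F_e(\xi):=\Bigl(\Phi_e(\xi),\ \bigl(\tfrac1{2\pi}\,\xi([w_j(\xi),w_l(\xi)])\bigr)_{j,l\in e''}\Bigr).
\]
So Lemma~\ref{dich} applies, and $\Int\Sigma$ is semialgebraic. In case (ii) of that lemma, $\Int\Sigma=\emptyset$ and $\Ic=\{0\}$. Together with (P4), this gives case (ii) of the theorem.

In case (i) of that lemma, $K(\xi)$ is a fixed rational subspace for $\xi\in\Omega$. The second component of $F_e$ is constant on $\Omega$ and homogeneous of degree $1$, so it vanishes. Moreover $U$ is conull in $\dg^*$. By Kirillov's Plancherel theorem \cite[\S4.3]{CG90}, the set $\kappa(U)$ is conull for the Plancherel measure, so $\lambda_D$ is nondegenerate on $\Ic_U$.

Since $\lambda_G|_D$ is a multiple of $\lambda_D$, the representation $\lambda_G$ is nondegenerate on $\Jc=\Ic$. Hence $\lambda_G(G)''=\lambda_G(\Ic)''$ is of type~I. If $a\Ic=\{0\}$, then $\lambda_G(a)=0$, and $a=0$ because $G$ is amenable. Thus $\Ic$ is essential.
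\end{proof}

\begin{corollary}
For every finite-dimensional representation of $G$ on $\Vc$, the algebra $G\ltimes\mathcal C_0(\Vc)$ either is antiliminary or has an essential type~I ideal.
\end{corollary}

\begin{proof}
It is the $C^*$-algebra of the simply connected solvable group $\Vc^*\rtimes G$.
\end{proof}

\begin{example}
Simple connectedness is needed in Theorem~\ref{solv}. Let $G=\CC^2\rtimes H_3$ be the Dixmier group, where $H_3$ is the Heisenberg group with $[X,Y]=Z$, and $X,Y$ rotate the two copies of $\CC$ with unit speed. Let $\xi$ be nonzero on both copies, and put $s:=\xi(Z)$. Modulo $G(\xi)_0$, the group $G(\xi)$ is generated by two elements lying in $\CC^2\exp(2\pi X)$ and $\CC^2\exp(2\pi Y)$. Their commutator is $\exp(4\pi^2Z)$. So the index in (P3) is finite exactly when $2\pi s\in\QQ$.

The primitive ideals of $G/\exp(\ZZ Z)$ are those with $s\in2\pi\ZZ$, and $s$ is locally constant on this space. The part $s=0$ is the dual of a type~I group, the product of two copies of the universal cover of the plane motion group. The functionals $\xi$ above with $s=2\pi$ give a nonempty open set with no type~I point. Hence the largest type~I ideal of $C^*(G/\exp(\ZZ Z))$ is neither zero nor essential.
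\end{example}

\section{Application to admissible matrix groups}\label{S6}

Let $G\subseteq\GL(\Vc)$ be a closed subgroup with right Haar measure $\de g$. For a Borel function $\varphi\ge0$ on $\Vc$, put
\[
C_\varphi(v):=\int_G\varphi(gv)\,\de g.
\]
The group is \emph{admissible} if $C_\varphi=1$ almost everywhere for some integrable $\varphi$. With $\varphi=|\widehat\psi|^2$, this is Calder\'on's condition for $\psi$ to be a continuous wavelet for the transposed group. The group is \emph{weakly admissible} if $0<C_\varphi<\infty$ almost everywhere for some $\varphi$. The \emph{$\varepsilon$-stabilizer} of $v$ is $\{g\in G\mid\|gv-v\|\le\varepsilon\}$.

By \cite{LWWW02}, the group is weakly admissible if almost every point has a compact $\varepsilon$-stabilizer for some $\varepsilon>0$. The converse is the conjecture mentioned in the Introduction. F\"uhr \cite[Th.~12]{Fu10} proved a measure-theoretic substitute: weak admissibility holds if and only if almost all isotropy groups are compact and $E/G$ is a standard Borel space for some conull invariant Borel set $E$. For abelian groups see also \cite{BCFM15,ACO16}.

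\begin{theorem}\label{wavelet}
If the closed group $G\subseteq\GL(\Vc)$ has finitely many connected components, then the following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item The group $G$ is weakly admissible.
\item The map $\Phi$ is constant with a rational value, and almost all isotropy groups are compact.
\item Almost every $v\in\Vc$ has a compact $\varepsilon$-stabilizer for some $\varepsilon>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Standard Borel spaces are countably separated. So (i)$\Rightarrow$(ii) follows from F\"uhr's theorem and the last assertion of Theorem~\ref{main}.

Assume (ii). For almost every $v$, the orbit $Gv$ is locally closed and $G(v)$ is compact. Then $G/G(v)\to Gv$ is a homeomorphism, and $G\to Gv$ is proper. A small closed ball about $v$ meets $Gv$ in a compact set, whose preimage is an $\varepsilon$-stabilizer. This proves (iii).

The implication (iii)$\Rightarrow$(i) is the result of \cite{LWWW02} recalled above.
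\end{proof}

\begin{example}\label{fuchs}
There is an admissible closed subgroup of $\GL(2,\RR)$ for which no point has a compact $\varepsilon$-stabilizer. The construction exploits the known fact that a Fuchsian group with small exponent of convergence acts dissipatively on the circle.

By Patterson \cite{Pa83}, there are Fuchsian groups whose limit set is the whole circle and whose exponent of convergence is arbitrarily small. Let $\Delta\subseteq\mathrm{SL}(2,\RR)$ be the preimage of such a group with exponent less than $1/2$. Since $\log\|\gamma\|^2$ is the hyperbolic distance from $\ie$ to $\gamma\ie$, there is $s\in(0,1)$ with $\sum_{\gamma\in\Delta}\|\gamma\|^{-s}<\infty$. Put $G:=\RR_{>0}\cdot\Delta$, a closed subgroup of $\GL(2,\RR)$.

All $\Delta$-orbits in the projective line are countable and dense. Hence every nonzero $G$-orbit is dense in $\RR^2$ and has empty interior, so it is not locally closed. A compact $\varepsilon$-stabilizer would make the orbit locally compact, and the stabilizer of $0$ is $G$. So no $\varepsilon$-stabilizer is compact.

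For each $\gamma$ there is a unit vector $u_\gamma$ with $\|\gamma u\|\ge\|\gamma\|\,|\langle u,u_\gamma\rangle|$ for all $u$. As $s<1$, this gives
\[
\int_{\|u\|=1}\sum_{\gamma\in\Delta}\|\gamma u\|^{-s}\,\de u
\le\mathrm{const}\cdot\sum_{\gamma\in\Delta}\|\gamma\|^{-s}<\infty .
\]
Thus, for almost every $v$, the function $\gamma\mapsto\|\gamma v\|$ tends to infinity and attains its minimum a finite number $m(v)\ge1$ of times. The function $m$ is $G$-invariant. It counts the $\gamma$ for which $\gamma v$ lies in the closed cone
\[
F:=\{w\in\RR^2\mid\|w\|\le\|\gamma w\|\text{ for all }\gamma\in\Delta\}.
\]
Let $\varphi:=1/m$ on $F\cap\{1\le\|w\|\le\ee\}$, wherever $m$ is finite, and let $\varphi:=0$ elsewhere. Then $\varphi$ is bounded with bounded support, and for almost every $v$
\[
C_\varphi(v)=\sum_{\gamma\in\Delta}\int_0^\infty\varphi(t\gamma v)\,\frac{\de t}{t}=1 .
\]
So $G$ is admissible.
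\end{example}

\end{document}
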